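\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hyp}{\mathcal{H}^{hyp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Counting invariant components with Weierstrass points]{Counting Invariant Components of Hyperelliptic Translation Surfaces with Weierstrass Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lindsey determined how many periodic and minimal components the vertical flow can have on a translation surface in $\Hyp(2g-2)$ or $\Hyp(g-1,g-1)$. We give a short proof of this theorem. The upper bound holds because a periodic component contains at least two Weierstrass points in its interior and a minimal component at least three. Every pair of numbers allowed by the bound is realized by doubling one explicit convex polygon.
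\end{abstract}

\section{Introduction}

A translation surface is a compact connected Riemann surface $S$ with a nonzero holomorphic $1$-form $\omega=dx+i\,dy$. The zeros of $\omega$ are the cone points of a flat metric, and away from them one can flow in the vertical direction. This flow splits $S$ into finitely many \emph{invariant components}. Such a component is \emph{periodic} if it is the closure of a maximal cylinder of closed orbits, and \emph{minimal} if it is the closure of an orbit that is recurrent but not closed. Naveh \cite{Naveh} found sharp bounds for the numbers of components in each stratum. For the hyperelliptic connected components of strata, Lindsey found exactly which numbers occur.

\begin{theorem}[Lindsey \cite{Lindsey}]\label{t:main}
Let $g\geq1$, and let $p,m\geq0$ be integers with $p+m\geq1$.
\begin{enumerate}
\item Some surface in $\Hyp(2g-2)$ has exactly $p$ periodic and $m$ minimal components if and only if
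$$3m+2p\leq 2g+1.$$
\item For $g\geq2$, some surface in $\Hyp(g-1,g-1)$ has exactly $p$ periodic and $m$ minimal components if and only if
$$3m+2p\leq 2g+2.$$
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite{Lindsey}. It shows by a deformation in moduli space that the hyperelliptic involution preserves each invariant component. It then cuts the components apart, reglues them into closed surfaces, shows that these are arranged in a tree, and counts the half-edges of an associated diagram. The examples are assembled from two families of building blocks by slit constructions, after which their cone points and involutions have to be identified. The periodic case of this description is developed further in \cite[\S3]{Apisa}.

The proof below uses no deformations, trees or slits. In both parts of the theorem, the right-hand side is the number of Weierstrass points that are not cone points. The coefficients $2$ and $3$ count the Weierstrass points that a component must contain, and they come from the Riemann--Hurwitz formula over a disk (Section~\ref{s:upper}). For the converse we cut a convex polygon into vertical strips. After doubling, each strip is one invariant component, and its return map is a rotation that we are free to choose (Section~\ref{s:construct}).

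Several ingredients have precedents. It is well known that the involution preserves every cylinder of such a surface, and hence fixes two points inside it; see \cite[Lemma 2.1]{Lindsey} and \cite[Lemma 4.1]{NW}. Fixed points are counted cylinder by cylinder in \cite[\S3]{MM}, for meromorphic differentials. The fact that the quotient sphere has only one zero is used to separate the surface along saddle connections in \cite[Lemma 3.3]{DU}. Our count for minimal components is a relative of Jenkins's three pole theorem, which forbids recurrent trajectories for quadratic differentials on the sphere with at most three poles \cite[\S15]{Strebel}. Doubled polygons appear in the work of Veech \cite{Veech}, and Lindsey's examples also owe their minimality to an irrational twist. The proof below does not rely on any of these results.

\subsection*{Background}

Until the last paragraph of the paper, we assume $g\geq2$. For $n\geq5$ put
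$$
\mathcal{H}_n=
\begin{cases}
\Hyp(2g-2) & \text{if } n=2g+1,\\
\Hyp(g-1,g-1) & \text{if } n=2g+2.
\end{cases}
$$
We use the definition of these components given in \cite{KZ}, as does \cite{Lindsey}. A surface $(S,\omega)$ lies in $\mathcal{H}_n$ when there is a branched double cover $\rho\colon S\to Q$ of a sphere with $\omega^2=\rho^*q$, where the quadratic differential $q$ has $n$ simple poles, one zero of order $n-4$, and no other singularities. In flat terms, $Q$ has $n$ points of angle $\pi$ and one of angle $(n-2)\pi$. The deck involution sends $\omega$ to $-\omega$. The cone points of $S$ are the preimages of the zero of $q$. Apart from the cone points, $\rho$ is ramified exactly at the $n$ preimages of the poles. Following \cite{Lindsey}, we reserve the name \emph{Weierstrass points} for these $n$ points.

A \emph{saddle connection} is a straight segment that joins cone points and has none in its interior. Let $\Gamma\subset S$ be the finite graph formed by the cone points and the vertical saddle connections. From the classical decomposition into invariant components we need only the following fact \cite[\S\S9, 11]{Strebel}: \emph{the boundary of each invariant component is contained in $\Gamma$.}

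\section{Weierstrass points and upper bounds}\label{s:upper}

Fix $S\in\mathcal{H}_n$. For an open set $U\subset S$, let $b(U)$ be the rank of $H_1(U;\Z)$. We estimate $b(U)$ first from the flow and then from the cover $\rho$.

\begin{lemma}\label{l:flow}
Let $C$ be an invariant component. Then $U=C\setminus\Gamma$ is a connected component of $S\setminus\Gamma$ with closure $C$. Moreover, $b(U)\geq1$ if $C$ is periodic, and $b(U)\geq2$ if $C$ is minimal.
\end{lemma}

\begin{proof}
The cylinder or orbit that defines $C$ is connected, disjoint from $\Gamma$, and dense in $C$. So $U$ is connected and dense in $C$. Since $C$ is closed and $\partial C\subset\Gamma$, the set $U$ is both closed and open in $S\setminus\Gamma$.

If $C$ is periodic, the closed form $dy$ has nonzero integral over a closed orbit in $U$, so $b(U)\geq1$.

If $b(U)\leq1$, the periods of $dx$ on $U$ form a group $c\Z$ with $c\geq0$. Integrating $dx$ then gives a continuous nonconstant map $U\to\R/c\Z$ that is constant on vertical orbits. Hence no orbit is dense in $U$, and $C$ is not minimal.
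\end{proof}

\begin{lemma}\label{l:cover}
Let $U$ be a connected component of $S\setminus\Gamma$ with $b(U)\geq1$. Then $U$ contains exactly $b(U)+1$ Weierstrass points.
\end{lemma}

\begin{proof}
Every edge of $\Gamma$ ends at cone points, and $\rho$ sends all cone points to a single point. So $\rho(\Gamma)$ is a \emph{connected} graph in the sphere $Q$, and each component of its complement is an open disk. The deck involution preserves $\Gamma$, so $U$ is a connected component of $\rho^{-1}(D)$ for one of these disks $D$. Thus $U\to D$ is a branched cover of degree at most two, ramified exactly at the $w$ Weierstrass points in $U$. The degree is not one, because $U$ is not a disk. The Riemann--Hurwitz formula gives
$$1-b(U)=\chi(U)=2\chi(D)-w=2-w.\qedhere$$
\end{proof}

\begin{proposition}\label{p:upper}
If $S\in\mathcal{H}_n$ has $p$ periodic and $m$ minimal components, then $3m+2p\leq n$.
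\end{proposition}

\begin{proof}
By Lemma~\ref{l:flow}, the sets $C\setminus\Gamma$ for distinct invariant components $C$ are disjoint. By Lemmas~\ref{l:flow} and~\ref{l:cover}, each contains at least two of the $n$ Weierstrass points, and at least three if $C$ is minimal.
\end{proof}

\section{Constructing surfaces from a single polygon}\label{s:construct}

Let $P\subset\mathbb{C}=\R^2$ be a convex polygon, in which we allow vertices of angle $\pi$. Its \emph{double} $S(P)$ is the translation surface made from disjoint copies of $P$ and $-P$ by gluing each side $e$ to $-e$ by a translation. Explicitly, a point $z$ on the side $[u,v]$ of $P$ is glued to $-z'$, where $z'=u+v-z$ is the reflection of $z$ in the midpoint of that side.

\begin{lemma}\label{l:double}
If $P$ has $n\geq5$ sides, then $S(P)\in\mathcal{H}_n$, and the cone points of $S(P)$ are the images of the vertices of $P$ and $-P$.
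\end{lemma}

\begin{proof}
The map $z\mapsto-z$ exchanges the two polygons and induces an involution of $S(P)$. The quotient is $P$ with each side folded in half by $z\sim z'$, which is a sphere, and $dz^2$ descends to it. The $n$ midpoints become points of angle $\pi$. Each fold identifies the two ends of a side, so all the vertices become one point. Its angle is the angle sum of $P$, namely $(n-2)\pi$. All other points are regular.
\end{proof}

Now let $n\geq5$, and let $p,m\geq0$ satisfy $p+m\geq1$ and $3m+2p\leq n$. Fix an irrational number $\alpha\in(0,1)$, and put
$$k=p+m,\qquad r=n-3m-2p,\qquad f(x)=x(k+r-x).$$

\medskip
\noindent{\bf The polygon $P$:} Its boundary consists of three chains (Figure~\ref{f:polygon}).
\begin{enumerate}
\item The bottom chain has vertices $(j,0)$ for $j=0,\dots,k$.
\item The top chain has vertices $(x,f(x))$ for $x=0,\dots,k$ and for $x=j+\alpha$ with $j=0,\dots,m-1$.
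\item The right chain is the vertical segment from $(k,0)$ to $(k,f(k))=(k,kr)$, divided into $r$ equal sides. It is a single point if $r=0$.
\end{enumerate}
The total number of sides is $k+(k+m)+r=n$. The top chain has a vertex of positive height, since otherwise $k=1$ and $m=r=0$, giving $n=2$. As $f$ is concave, the chains bound a convex polygon.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.1cm,y=0.7cm]
\fill[black!10] (0,0)--(1,0)--(1,3)--(0.618,2.09)--cycle;
\draw[thick] (0,0)--(3,0)--(3,3)--(2,4)--(1,3)--(0.618,2.09)--cycle;
\draw[dashed] (1,0)--(1,3) (2,0)--(2,4);
\foreach \a/\b in {0/0,1/0,2/0,3/0,3/3,2/4,1/3,0.618/2.09}
  \fill (\a,\b) circle (2pt);
\foreach \a in {0,1,2,3} \node[below] at (\a,-0.1) {$\a$};
\node[above left] at (0.618,2.09) {$(\alpha,f(\alpha))$};
\node at (0.68,0.9) {$P_0$};
\node at (1.5,0.9) {$P_1$};
\node at (2.5,0.9) {$P_2$};
\end{tikzpicture}
\caption{The polygon for $n=8$, $p=2$, $m=1$. The shaded strip gives the minimal component.}
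\label{f:polygon}
\end{figure}

For $j=0,\dots,k-1$, let $P_j=P\cap\{j\leq x\leq j+1\}$, and let $C_j$ be the image of $P_j\cup(-P_j)$ in $S(P)$.

\begin{lemma}\label{l:strips}
The set $C_j$ is a minimal component if $j<m$, and a periodic component if $j\geq m$.
\end{lemma}

\begin{proof}
Put $\alpha_j=\alpha$ if $j<m$, and $\alpha_j=0$ otherwise. Follow the orbit that starts at $(j+t,0)$, where $0<t<1$ and $t\neq\alpha_j$. It crosses $P_j$, reaches a point $z$ of the top chain, and enters $-P_j$ at $-z'$. The point $z'$ has first coordinate $j+t'$, where $t'=\alpha_j-t$ if $t<\alpha_j$ and $t'=1+\alpha_j-t$ if $t>\alpha_j$. The orbit then crosses $-P_j$ and reaches $-(j+t',0)$, which is glued to $(j+1-t',0)$. So the first return map to the bottom side of $P_j$ is the rotation
$$t\longmapsto t-\alpha_j \pmod 1.$$
These orbit segments fill $C_j$, apart from finitely many vertical segments.

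If $\alpha_j=0$, they are all closed, and they form an open cylinder with closure $C_j$. This cylinder is maximal, because its two boundaries pass through the cone points at $(j,0)$ and $(j+1,0)$.

If $\alpha_j=\alpha$, choose $t\notin\Z+\alpha\Z$. Its orbit never meets a cone point, and in each time direction it returns to the bottom side in a dense set. It is therefore recurrent, not closed, and dense in $C_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $g\geq2$, both parts say that the pair $(p,m)$ occurs in $\mathcal{H}_n$ if and only if $3m+2p\leq n$. Necessity is Proposition~\ref{p:upper}. For sufficiency, take the polygon $P$ above. Its double lies in $\mathcal{H}_n$ by Lemma~\ref{l:double}. By Lemma~\ref{l:strips}, the distinct sets $C_0,\dots,C_{k-1}$ are $m$ minimal and $p$ periodic components. They cover $S(P)$, so by Lemma~\ref{l:flow} there are no others.

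For $g=1$ the surface is a flat torus. Either all its vertical orbits are closed or all are dense, and both cases occur. The possible pairs $(p,m)$ are thus $(1,0)$ and $(0,1)$. These are the nonzero solutions of $3m+2p\leq3$, which proves (1). The inequality $3m+2p\leq4$ has the further solution $(2,0)$, which is why $g=1$ is excluded from (2).
\end{proof}

\end{document}
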